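\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Best Lipschitz maps and transverse measures]{Best Lipschitz maps and transverse measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daskalopoulos and Uhlenbeck proved that the normalized energy densities of $p$-Schatten harmonic maps between closed hyperbolic surfaces subconverge, as $p\to\infty$, to a transverse measure on Thurston's canonical lamination. We give a short, self-contained proof. It uses two variations of the minimizer and the fact that a geodesic lamination is transversally totally disconnected. Their classification of Lie algebra valued transverse measures follows as a consequence.
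\end{abstract}

\section{Introduction}

The search for maps with the least possible Lipschitz constant goes back to the extension theorem of Kirszbraun \cite{Kir}. In the scalar case, Aronsson \cite{Ar} proposed to obtain them as limits of minimizers of the $L^p$ norm of the gradient. The energy densities of these minimizers have limits too, which are measures living where the gradient is largest (cf. \cite{EY}).

Thurston \cite{Th} studied the problem in a homotopy class of maps between closed hyperbolic surfaces $M$ and $N$. Let $L$ be the least Lipschitz constant in the class, and call a map attaining it {\it best Lipschitz}. Following Gu\'eritaud and Kassel \cite{GK}, set
\[
\lambda=\bigcap_{f\ \text{best Lipschitz}}\{x\in M:\Lip_x f=L\},
\]
where $\Lip_xf$ is the local Lipschitz constant. If $L>1$, then $\lambda$ is a geodesic lamination \cite[Theorem 1.3]{GK}, called {\it the canonical lamination}. This includes Thurston's case of two distinct points of Teichm\"uller space. For $L\le1$ the set $\lambda$ need not be a lamination. A statement about the canonical lamination presupposes that it is one, and we assume nothing further.

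Thurston expected best Lipschitz maps to be dual to measured laminations. Daskalopoulos and Uhlenbeck established this duality, first for maps to the circle \cite{DU1} and then for maps between surfaces \cite{DU2}, \cite{DU3}. They minimize
\[
J_p(f)=\int_M\Tr Q(df)^p*1,\qquad Q(df)^2=df\,df^T,
\]
in the homotopy class, and they call a limit $u=\lim_{p\to\infty}u_p$ of minimizers an {\it infinity harmonic map}. Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{DU3}:

\begin{theorem}\label{main}
Let $M$, $N$ be closed hyperbolic surfaces, and fix a homotopy class of maps $M\to N$ with canonical lamination $\lambda$. Let $u_p$, $p\to\infty$, be any sequence of $J_p$-minimizers in this class, for instance one converging to a given infinity harmonic map. Put $\kappa_p=J_p(u_p)^{-1/p}$. Then a subsequence of the measures
\[
|S_{p-1}|=\Tr Q(\kappa_pdu_p)^p*1
\]
converges weakly to a transverse measure $|S|$ on $\lambda$, of length one.\footnote{As in \cite{DU3}, a transverse measure may vanish on part of $\lambda$, and it is identified with its product with arc length along the leaves.}
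\end{theorem}

The proof in \cite{DU3}, which is the only one we know of, starts from the support theorem of \cite{DU2} and goes through the Lie algebra $so(2,1)$. The energy-momentum tensor is turned into a closed Lie algebra valued current, and a primitive of bounded variation is constructed for it. A computation with the adjoint action eliminates two of its three components. The third is converted into a transverse measure in bi-Lipschitz flow-boxes.

We work with the energy-momentum tensor itself. Varying $u_p$ in the domain shows that the limiting tensor is divergence free. Moving $u_p$ along geodesics towards a best Lipschitz map shows that it is supported in $\lambda$. What remains is a fact about laminations:

\begin{theorem}\label{structure}
Let $\lambda$ be a geodesic lamination on a closed hyperbolic surface, with unit tangent $\pm\tau$ and arc length $dt$ along the leaves. The symmetric, divergence free tensor valued measures supported in $\lambda$ are exactly the measures
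\[
T=\tau\otimes\tau\;dt\,d\mu,
\]
where $\mu$ is a signed transverse measure on $\lambda$.
\end{theorem}

The point is that nearby leaves can be separated by smooth cutoff functions which are locally constant near $\lambda$. Such cutoffs are invisible to the equation $\dv T=0$, so each leaf may be given its own test vector field. Two choices of test field then prove the theorem. No primitive, no Euler-Lagrange equation in the target, no regularity theory for $u_p$ and no Lipschitz estimate on $\lambda$ is needed.

Several ideas are borrowed. The conservation law, and the plan of locating the support by comparison with a best Lipschitz map, come from \cite{DU2}. Both statements are proved again here. Limit measures and domain variations are also used for other $L^\infty$ problems in \cite{EY}, \cite{KM} and \cite{Mo}. Multiplying a test object by a function of the leaf is Sullivan's method for closed currents tangent to a foliation \cite{Su}. For non-smooth laminations it generally requires an approximation theorem (cf. \cite{FWW}). In our situation step functions suffice, and tangency is a conclusion rather than a hypothesis.

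The paper is organized as follows. Section~\ref{prelim} fixes notation. Theorem~\ref{structure} is proved in Section~\ref{lam} and Theorem~\ref{main} in Section~\ref{best}. Section~\ref{lie} is not needed for Theorem~\ref{main}. It recovers the Lie algebra valued statements \cite[Theorems 1.2--1.4]{DU3}. We do not revisit the results of \cite{DU3} on the target current and on earthquakes. Beyond basic measure theory and Sobolev spaces, the proofs rely only on the convexity of the hyperbolic distance and on the local product structure of a geodesic lamination, both stated below.

\section{Preliminaries}\label{prelim}

In this section we introduce the limiting measures and recall the definition of a transverse measure. We write $|M|$ for the area of $M$ and $\HH$ for the hyperbolic plane. Note that $L>0$, since otherwise $\lambda=M$.

\subsection{The $p$-approximation}
Let $p>2$, so that maps in $W^{1,p}(M,N)$ are continuous. The singular values $\sigma_1(df)\ge\sigma_2(df)$ are the maximum and the minimum of $|df(v)|$ over unit vectors $v$, and
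\[
\Tr Q(df)^p=\sigma_1(df)^p+\sigma_2(df)^p .
\]
For a Lipschitz map $f$, the function $\Lip_xf=\inf_{r>0}\Lip(f|_{B_r(x)})$ is upper semicontinuous in $x$ and bounds $\sigma_1(df)$ almost everywhere. Best Lipschitz maps exist by the Arzel\`a-Ascoli theorem. The next lemma is in \cite{DU2}; we include the standard argument.

\begin{lemma}\label{kappa}
$\kappa_p^{-1}=J_p(u_p)^{1/p}\to L$.
\end{lemma}

\begin{proof}
Comparison with a best Lipschitz map gives $J_p(u_p)\le2|M|L^p$. It remains to show that every subsequential limit $\ell$ of $J_p(u_p)^{1/p}$ is at least $L$. For $2<r<p$, H\"older's inequality gives
\[
\|\sigma_1(du_p)\|_{L^r}\le|M|^{1/r-1/p}J_p(u_p)^{1/p}.
\]
Embed $N$ isometrically in some $\R^k$. A further subsequence converges, uniformly and weakly in every $W^{1,r}$, to a map $u$ in the homotopy class. As $\sigma_1$ is a norm, lower semicontinuity yields $\|\sigma_1(du)\|_{L^r}\le|M|^{1/r}\ell$. Letting $r\to\infty$, we get $L\le\Lip u\le\ell$.
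\end{proof}

\subsection{The limiting measures}\label{limits}
By a {\it tensor valued measure} we mean a Radon measure $T$ with values in $\mathrm{End}(TM)$. Its pairing with a continuous section $A$ of $\mathrm{End}(TM)$, by the inner product $\langle A,A'\rangle=\Tr A^TA'$, is written $T(A)$. We call $T$ {\it divergence free} if $T(\nabla X)=0$ for all smooth vector fields $X$.

Define
\[
T_p=\left(\kappa_p^2\,du_p^Tdu_p\right)^{p/2}*1 .
\]
This is symmetric and nonnegative, and its trace is the probability measure $|S_{p-1}|$. After passing to a subsequence, which we now fix,
\[
T_p\rightharpoonup T,\qquad |S_{p-1}|\rightharpoonup|S|=\Tr T .
\]
Here $|S|$ is a probability measure. The limit $T$ is symmetric and nonnegative, so $\supp T=\supp|S|$.

\subsection{Flow-boxes and transverse measures}
A geodesic lamination $\lambda$ on a closed hyperbolic surface is nowhere dense, and the direction of its leaves varies continuously \cite[Chapter 3]{CB}. Hence each point of $\lambda$ lies in a {\it flow-box}. This is an open set $U$, identified isometrically with a subset of $\HH$, together with a homeomorphism
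\[
I\times C\to\lambda\cap U,\qquad(t,s)\mapsto\gamma_s(t).
\]
Here $I$ is an open interval, $C$ is compact and {\it totally disconnected}, and $\gamma_s$ is a unit speed geodesic of $\HH$ depending continuously on $s$. For $C$ one takes the intersection of $\lambda$ with a short transverse arc whose ends are off $\lambda$. It contains no interval, because the leaves through an interval would sweep out an open set.

A {\it transverse measure} $\mu$ assigns a finite measure on $C$ to each flow-box, invariantly under sliding along the leaves. It is nonnegative unless we call it signed. A change of flow-box has locally the form $(t,s)\mapsto(\pm t+c(s),s'(s))$ and so preserves $dt$. Invariance is therefore equivalent to the agreement of the products $dt\,d\mu(s)$ on overlaps. Thus {\it a transverse measure is the same thing as a measure on $\lambda$ which has the form $dt\,d\mu(s)$ in every flow-box}. Its total mass is the {\it length} $l(\mu)$.

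\section{Divergence free measures on a lamination}\label{lam}

In this section $\lambda$ is any geodesic lamination on $M$, and $T$ is any symmetric, divergence free tensor valued measure supported in $\lambda$. We fix a flow-box $U$.

\subsection{Test fields depending on the leaf}

\begin{lemma}\label{freeze}
Let $X_s$, $s\in C$, be smooth vector fields supported in one compact set $K\subset U$ and depending continuously on $s$ in the $C^1$ norm. Define $A$ on $\lambda\cap U$ by
\[
A=\nabla X_s\quad\text{at the points of }\gamma_s .
\]
Then $T(A)=0$.
\end{lemma}

\begin{proof}
The number $T(A)$ depends continuously on the family, for the norm $\sup_s\|X_s\|_{C^1}$. Since $C$ is compact and totally disconnected, the family is a uniform limit of locally constant ones. So we may assume that $C$ is a disjoint union of closed sets $C_1,\dots,C_k$, and that $X_s=X_j$ for $s\in C_j$.

The sets $K_j=K\cap\{\gamma_s(t):t\in I,\ s\in C_j\}$ are compact and disjoint. Choose smooth functions $\eta_j$ equal to $1$ near $K_j$ and to $0$ near $K_i$ for $i\ne j$. The smooth field $X=\sum_j\eta_jX_j$ equals $X_j$ near $K_j$ and vanishes outside $K$. Hence $\nabla X=A$ on $\lambda\cap U$, and $T(A)=T(\nabla X)=0$.
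\end{proof}

\subsection{Proof of Theorem~\ref{structure}}
Let $(t_s,r_s)$ be Fermi coordinates on $\HH$ about $\gamma_s$. That is, $r_s$ is the signed distance to $\gamma_s$, and $\gamma_s(t_s)$ is the nearest point of $\gamma_s$. These are smooth functions which depend continuously on $s$, together with their derivatives. Along $\gamma_s$, their gradients are the unit tangent $\tau$ and the unit normal $n$.

\medskip
{\it {\bf Step 1:} $T$ is tangent to the leaves.}
Let $Y$ be a smooth vector field with compact support in $U$, and apply Lemma~\ref{freeze} to
\[
X_s=r_sY .
\]
Since $r_s=0$ on $\gamma_s$, we have $Av=\langle n,v\rangle Y$. Thus the vector valued measure $Tn$ annihilates every $Y$, and so $Tn=0$. By symmetry, the only nonzero entry of $T$ in the frame $\tau,n$ is the $\tau\tau$ entry:
\[
T=\tau\otimes\tau\;m,\qquad m=\Tr T .
\]

{\it {\bf Step 2:} $m$ is invariant along the leaves.}
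Let $\varphi\in C_c^\infty(I)$ and $h\in C^0(C)$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ on the compact set $\{\gamma_s(t):t\in\supp\varphi,\ s\in C\}$, and apply Lemma~\ref{freeze} to
\[
X_s=\chi\,h(s)\,\varphi(t_s)\,\nabla t_s .
\]
Along the geodesic $\gamma_s$ this field is $h(s)\varphi(t)\tau$, so $\langle A\tau,\tau\rangle=h(s)\varphi'(t)$. By Step 1,
\begin{equation}\label{inv}
\int h(s)\varphi'(t)\,dm=0 .
\end{equation}
Fix $\varphi_0\in C_c^\infty(I)$ with integral one, and define a measure $\mu$ on $C$ by $\int h\,d\mu=\int h(s)\varphi_0(t)\,dm$. For any $\varphi\in C_c^\infty(I)$, the function $\varphi-(\int\varphi\,dt)\varphi_0$ is the derivative of an element of $C_c^\infty(I)$. So (\ref{inv}) gives
\[
\int h(s)\varphi(t)\,dm=\int_Ch\,d\mu\int_I\varphi\,dt,
\]
which means that $m=dt\,d\mu(s)$.

\medskip
Conversely, let $T=\tau\otimes\tau\,dt\,d\mu$. If $X$ is supported in a flow-box, then $T(\nabla X)=\int_C\int_I\frac{d}{dt}\langle X,\gamma_s'\rangle\,dt\,d\mu=0$. A partition of unity shows that $T$ is divergence free. \qed

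\section{The limiting measure of the minimizers}\label{best}

We return to the measures $T$ and $|S|$ of Section~\ref{limits} and check the hypotheses of Theorem~\ref{structure}. Each comes from comparing $u_p$ with a one-parameter family of maps.

\subsection{The conservation law}

\begin{proposition}\label{divfree}
$T$ is divergence free.
\end{proposition}

\begin{proof}
Let $\phi_\epsilon$ be the flow of a smooth vector field $X$. By change of variables,
\[
J_p(u_p\circ\phi_\epsilon^{-1})=\int_M\Tr Q\big(du_p\,(d\phi_\epsilon)^{-1}\big)^p\,\det(d\phi_\epsilon)*1 .
\]
In orthonormal frames parallel along the flow lines, $d\phi_\epsilon=\mathrm{id}+\epsilon\nabla X+O(\epsilon^2)$. The function $P\mapsto\Tr Q(P)^p$ is $C^1$, with gradient $pP(P^TP)^{p/2-1}$. So the $\epsilon$-derivative of the integrand is bounded by a constant times $|du_p|^p$, and we may differentiate under the integral. The derivative vanishes at $\epsilon=0$, by minimality. Multiplying it by $\kappa_p^p/p$, we obtain
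\[
T_p(\nabla X)=\frac1p\int_M\dv X\;d|S_{p-1}| .
\]
The right side tends to zero as $p\to\infty$.
\end{proof}

\subsection{The support}

\begin{proposition}\label{support}
The support of $|S|$ is contained in $\lambda$.
\end{proposition}

\begin{proof}
Let $f$ be any best Lipschitz map. Write $b(x)=\Lip_xf\le L$ and $\sigma_i=\sigma_i(du_p)$.

Lift a homotopy from $u_p$ to $f$ to the universal covers. For $0\le\epsilon\le1$, let $\tilde f_\epsilon(x)$ be the point at fraction $\epsilon$ of the geodesic segment from $\tilde u_p(x)$ to $\tilde f(x)$. It is a smooth function of these two points and is equivariant, so it descends to a map $f_\epsilon\in W^{1,p}(M,N)$ in the homotopy class. The distance between two constant speed geodesics of $\HH$ is a convex function of the parameter \cite[Proposition II.2.2]{BH}. Hence, almost everywhere and for all unit vectors $v$,
\[
|df_\epsilon(v)|\le(1-\epsilon)|du_p(v)|+\epsilon b .
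\]
Taking the maximum and the minimum over $v$ gives $\sigma_i(df_\epsilon)\le(1-\epsilon)\sigma_i+\epsilon b$ for $i=1,2$. Therefore
\[
J_p(u_p)\le J_p(f_\epsilon)\le\sum_i\int_M\big((1-\epsilon)\sigma_i+\epsilon b\big)^p*1 .
\]
Equality holds at $\epsilon=0$, so the right side has nonnegative derivative there. This says
\begin{equation}\label{key}
J_p(u_p)\le\sum_i\int_Mb\,\sigma_i^{p-1}*1 .
\end{equation}

Fix $0<c<L$. Multiply (\ref{key}) by $c\kappa_p^p$, and use the inequality $c\sigma^{p-1}\le\sigma^p+c^p$ for $\sigma\ge0$. The result is
\[
c\le\int_Mb\;d|S_{p-1}|+2L|M|\,(c\kappa_p)^p .
\]
The last term tends to zero, since $c\kappa_p\to c/L<1$ by Lemma~\ref{kappa}. As $b$ is bounded and upper semicontinuous,
\[
c\le\limsup_{p\to\infty}\int_Mb\;d|S_{p-1}|\le\int_Mb\;d|S| .
\]
Letting $c\to L$ gives $\int b\,d|S|\ge L$. But $b\le L$ and $|S|$ is a probability measure, so the closed set $\{b=L\}$ has full measure and contains $\supp|S|$. This holds for every best Lipschitz map $f$.
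\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Propositions~\ref{divfree} and~\ref{support}, the symmetric measure $T$ is divergence free and supported in $\lambda$. Theorem~\ref{structure} gives
\begin{equation}\label{final}
T=\tau\otimes\tau\;dt\,d\mu,\qquad|S|=\Tr T=dt\,d\mu .
\end{equation}
Since $|S|$ is a probability measure, $\mu$ is nonnegative and has length one. \qed

\section{The Lie algebra valued formulation}\label{lie}

In this section we show that Theorem~\ref{structure} contains the classification of Lie algebra valued transverse measures, and we identify the Noether current of the domain.

\subsection{Definitions}
Let $ad(E)$ be the flat $so(2,1)$ bundle over $M$ whose parallel sections are the local Killing fields, and let $(\,,)^\sharp$ be the trace form. A Killing field $K$ near $x$ is determined by the vector $\alpha K=K(x)$ and the skew endomorphism $\nabla K(x)$, and both can be prescribed freely. For $v\in T_xM$, let $\beta v$ be the Killing field with $K(x)=v$ and $\nabla K(x)=0$. In the hyperboloid model it is the matrix $xv^\sharp-vx^\sharp$, where $v^\sharp$ is the Lorentz dual of $v$. Taking traces gives
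\begin{equation}\label{trace}
(K,\beta v)^\sharp=2\langle\alpha K,v\rangle .
\end{equation}
Viewed as an $ad(E)$ valued 1-form, $\beta$ is the Maurer-Cartan form $\omega_{mc}$. The following are the properties of the current $W=dw$ in \cite[Definition 3.1]{DU3}.

\begin{definition}
A {\it Lie algebra valued transverse measure} on a geodesic lamination $\lambda$ is a Radon measure $W$, supported in $\lambda$ and acting on $ad(E)$ valued 1-forms $\phi$, such that
\begin{itemize}
\item[$(i)$] $W(d\xi)=0$ for all smooth sections $\xi$ of $ad(E)$;
\item[$(ii)$] $W(\phi)=W(\beta\alpha\phi)$ for all $\phi$;
\item[$(iii)$] $W(\chi\,\omega_{mc})\ge0$ for all smooth functions $\chi\ge0$.
\end{itemize}
Its {\it mass} is the supremum of $W(\beta A)$ over sections $A$ of $\mathrm{End}(TM)$ with $\sigma_1(A)\le1$.
\end{definition}

Let $B=\beta\tau$ be the generator of translation along the leaves. For a transverse measure $\mu$, put
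\[
(B\,d\mu)(\phi)=\int(\phi(\tau),B)^\sharp\,dt\,d\mu .
\]

\subsection{Classification}

\begin{theorem}[{cf. \cite[Theorems 1.2 and 1.3]{DU3}}]
The Lie algebra valued transverse measures on $\lambda$ are exactly the currents $W=B\,d\mu$, where $\mu$ is a transverse measure on $\lambda$. The measure $\mu$ is determined by
\begin{equation}\label{recover}
W(\chi\,\omega_{mc})=2\int\chi\,dt\,d\mu,
\end{equation}
and the mass of $W$ is $2\,l(\mu)$.
\end{theorem}

\begin{proof}
Condition $(ii)$ says that $W(\phi)=2T(\alpha\phi)$ for a tensor valued measure $T$ supported in $\lambda$, namely $T(A)=\frac12W(\beta A)$. Write a section locally as $\xi=\sum\psi_jK_j$ with $K_j$ Killing, and put $X=\alpha\xi$ and $R=\sum\psi_j\nabla K_j$. The Leibniz rule gives
\[
\alpha\,d\xi=\nabla X-R .
\]
The vector field $X$ and the skew endomorphism field $R$ are arbitrary and independent. So $(i)$ says exactly that $T$ is symmetric and divergence free. By Theorem~\ref{structure} and (\ref{trace}), this is equivalent to $W=B\,d\mu$ for a signed transverse measure $\mu$. In that case
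\[
W(\beta A)=2\int\langle A\tau,\tau\rangle\,dt\,d\mu .
\]
Taking $A=\chi\,\mathrm{id}$ gives (\ref{recover}), and shows that $(iii)$ is equivalent to $\mu\ge0$. The supremum over $\sigma_1(A)\le1$ is then attained at $A=\mathrm{id}$ and equals $2\,l(\mu)$.
\end{proof}

The Noether current of $u_p$ for the symmetries of the domain is the image under $\beta$ of the energy-momentum tensor $T_p-\frac1p|S_{p-1}|\,\mathrm{id}$. By (\ref{trace}), it acts on 1-forms by
\[
W_p(\phi)=2T_p(\alpha\phi)-\frac2p\int_M\Tr(\alpha\phi)\,d|S_{p-1}| .
\]
Letting $p\to\infty$ and using (\ref{final}), we obtain:

\begin{corollary}[{cf. \cite[Theorem 1.4]{DU3}}]
The currents $W_p$ converge weakly to the Lie algebra valued transverse measure $B\,d\mu$ on the canonical lamination, where $dt\,d\mu=|S|$.
\end{corollary}

In the statements of \cite[Theorems 1.2 and 1.4]{DU3}, the letter $\mu$ denotes the measure $\chi\mapsto W(\chi\,\omega_{mc})$, which is twice ours. The factor is $(B,B)^\sharp=2$.

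\end{document}
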